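\documentclass[a4paper,11pt]{amsart}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[ruled]{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newcommand{\Ocomp}{\mathcal{O}}
\newcommand{\algphase}{\textnormal{\sffamily Phase}}
\newcommand{\algmain}{\textnormal{\sffamily ColourToGrammar}}
\newcommand{\col}{\textnormal{\textsl{col}}}
\newcommand{\pos}{\textnormal{\textsl{block}}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Approximation of the smallest grammar by three-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that a word of length $N$ with an LZ77 factorisation of size $\ell$
can be turned, deterministically and in linear time, into a grammar of size $\Ocomp(\ell+\ell\log(N/\ell))$.
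This is within a factor $\Ocomp(1+\log(N/g))$ of the size $g$ of the smallest grammar.
Factors may overlap their definitions, and the alphabet may be any subset of $\{1,\ldots,N^c\}$ for a constant $c$.
The result is known, and the simplest earlier proof that we know of is due to Je\.z.
Like his algorithm, ours repeatedly replaces pairs of letters, but the delicate construction of the pairs is gone.
We colour the gaps between letters with three colours: a gap inside a factor copies its colour from the definition of the factor,
and any other gap takes a colour different from those of its two neighbours.
The gaps of the most frequent colour are the pairs.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Grammar based compression}
A word can be stored as a context-free grammar that generates this word and nothing else.
For repetitive words such a grammar can be exponentially shorter than the word,
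and many questions about the word can be answered without expanding it, see the survey~\cite{Lohrey}.
Finding a smallest grammar is \textsf{NP}-hard, and so is approximating its size within some constant factor~\cite{Charikar}.
The standard positive result is a linear-time algorithm with ratio $\Ocomp(1+\log(N/g))$,
where $N$ is the length of the word and $g$ is the optimum.
This paper gives a simpler proof of that result.

\subsection*{Previous approximation algorithms}
Rytter~\cite{Rytter} and Charikar et al.~\cite{Charikar} were the first to reach this ratio.
Both process the LZ77 factorisation factor by factor and maintain a balanced grammar for the prefix read so far.
Most of the work goes into splitting and joining such grammars without losing the balance.
Gawrychowski~\cite{Gawrychowski} adapted the second construction to factors that overlap their definitions.

Sakamoto~\cite{Sakamoto} and Je\.z~\cite{JezRecompression} work bottom-up instead.
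They replace pairs of different letters and runs of a single letter by new symbols,
and then have to show that equal subwords are treated almost equally and that the runs are not too expensive.

The closest work is the later algorithm of Je\.z~\cite{Jez}, which replaces only pairs and lets the factorisation guide their choice.
In each phase it builds a pairing with three properties:
no two adjacent letters are both unpaired, every factor begins and ends with a pair, and every factor is paired like its definition.
All three are established together, in a sweep that moves the ends of factors, steps back and cancels earlier decisions.
The main lemma therefore carries an invariant about partial pairings,
and it needs a case analysis to bound how far an end of a factor moves while the pairing of its definition may still be changing.

All these algorithms lose a logarithmic factor with respect to the size of the LZ77 factorisation.
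Bille et al.~\cite{Bille} recently showed that this loss is unavoidable, even when overlaps are forbidden.

\subsection*{Contribution of this paper}
We replace the sweep of~\cite{Jez} and its analysis by one observation:
\emph{the gaps between letters have a proper three-colouring in which every factor is coloured exactly like its definition}.
The colouring is given by a two-case recurrence, no colour is ever revised, and correctness is a short induction (Lemma~\ref{lem:colouring}).
Every colour class is then a pairing that agrees with the factorisation, and the largest class is large enough.
Factors are adjusted to the pairing only afterwards, independently of one another, by one test at each end.

The surrounding framework is that of Je\.z~\cite{Jez}:
passing a factorisation from phase to phase, releasing letters from the ends of factors,
paying for rules with free letters, and the treatment of a factor whose definition starts one position before it.
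Three-colouring a sequence in order to cut it into short blocks is also a classical idea,
see Cole and Vishkin~\cite{CV} and Mehlhorn, Sundar and Uhrig~\cite{MSU}.
There the colours are computed from the names of nearby elements.
What is new here, to our knowledge, is to colour the gaps and to copy their colours along the factorisation.

\subsubsection*{Note on computational model}
As in~\cite{Jez}, we use the RAM model and assume that the input letters are numbers from $\{1,\ldots,N^c\}$ for a constant $c$,
so that they can be sorted in linear time.
The only result used without proof is that in this model a smallest LZ77 factorisation, as defined below,
can be computed in $\Ocomp(N)$ time~\cite{CI,KSB}.

\section{Notions}
The length of the input word is $N\geq 1$.
The logarithm of a number smaller than $1$ is read as $0$; this matters only when $g>N$.

\subsection*{LZ77 factorisation}
A \emph{factorisation} of a word $w=w[1]\cdots w[n]$ is a partition of its positions into \emph{free letters}, which are single positions, and \emph{factors}.
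A factor is a nonempty interval $[s,e]$ together with a \emph{shift} $d$, where $1\leq d<s$ and
\[
w[i]=w[i-d]\qquad\text{for all } i\in[s,e].
\]
The interval $[s-d,e-d]$ is the \emph{definition} of the factor; the two may overlap.
The \emph{size} of a factorisation is its number of parts, and $\ell$ is the smallest size of a factorisation of the input word.
To \emph{free} the first or last letter of a factor means to make it a free letter, the rest remaining a factor with the same shift.
A factor that becomes empty is discarded.

For $0\leq i\leq n$, \emph{gap} $i$ is the place directly after the first $i$ letters.
The gaps $s,\ldots,e-1$ are the \emph{inner} gaps of the factor $[s,e]$.

\subsection*{SLP}
A \emph{straight-line programme} (SLP) is an acyclic grammar in which every nonterminal has exactly one rule, of the form $X\to YZ$ or $X\to a$.
Its \emph{size} is the number of rules, and $g$ is the smallest size of an SLP for the input word.
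We identify each input letter $a$ with a nonterminal that has the rule $X\to a$.
There are at most $\ell$ such rules, since the first occurrence of a letter is free in every factorisation.

We recall why $\ell\leq g$~\cite{Rytter,Charikar}.
Traverse the derivation tree in preorder, expanding each nonterminal only the first time it is met.
Each leaf of the resulting tree is a letter or derives a word that already occurred further left, so the leaves give a factorisation.
At most $g-1$ nodes have two children, so there are at most $g$ leaves.

\section{Intuition}

\subsection*{Pairing}
We shorten the word in phases, replacing disjoint pairs of adjacent letters by nonterminals.
If a factor is paired like its definition, then its pairs need no new rules, and only pairs of free letters have to be paid for.
We describe a pair by the gap between its two letters.
So we look for a large set of gaps, no two of them adjacent, that looks the same in each factor as in its definition.

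\subsection*{Creating a pairing}
We look for three such sets that partition the gaps, that is, for a proper three-colouring.
The largest set is then automatically large, and it is irrelevant how evenly it is spread over the word.
Inner gaps have no choice, as they must copy their colours.
This causes no conflict within a factor, because the definition is already coloured properly.
Two consecutive factors are separated by a gap that is inner in neither of them, and we are free to choose its colour.
It has two neighbours and there are three colours.

\subsection*{Using a pairing}
A pair may cross an end of a factor or of its definition.
Freeing the letter at that end repairs this, because the next gap has a different colour and so is not crossed by a pair.
Thus each factor releases $\Ocomp(1)$ letters per phase and each new rule uses up one free letter.
After $\Ocomp(1+\log(N/\ell))$ phases the word is so short that the remaining cost is $\Ocomp(\ell)$.

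\section{The algorithm}
The algorithm \algmain{} computes a smallest factorisation of the input and applies \algphase{} (Algorithm~\ref{alg:phase}) until one letter is left.
This letter is the start symbol of the constructed SLP.

\begin{algorithm}[ht]
\caption{\algphase, for a word $w$ of length $n\geq 2$ with a factorisation}
\label{alg:phase}
\begin{algorithmic}[1]
\For{each factor with shift $1$}
  \State free its first letter and give the rest shift $2$ \label{line:shift}
\EndFor
\For{$i\gets 1,\ldots,n-1$} \Comment{Colouring}
  \If{$i$ is an inner gap of a factor with shift $d$}
    \State $\col[i]\gets\col[i-d]$ \label{line:copy}
  \Else
    \State $\col[i]\gets$ the least of $1,2,3$ that differs from $\col[i-1]$ (if $i>1$) \label{line:choose}
    \Statex \hspace{7.5em} and from $\col[i+1-d]$ (if a factor with shift $d$ begins at $i+1$)
  \EndIf
\EndFor
\State \emph{select} all gaps of a most frequent colour \Comment{Gaps $0$ and $n$ are never selected}
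\For{each factor $[s,e]$ with shift $d$} \Comment{Trimming}
  \State free position $s$ if gap $s-1$ or gap $s-1-d$ is selected \label{line:left}
  \State free position $e$ if gap $e$ or gap $e-d$ is selected \label{line:right}
\EndFor
\State replace the pairs, as described in the text
\end{algorithmic}
\end{algorithm}

\subsection*{Replacing the pairs}
Cut $w$ at all gaps that are not selected. By Lemma~\ref{lem:colouring} below, the resulting \emph{blocks} have one or two letters.
Number them from the left and let $\pos[i]$ be the number of the block containing position $i$.
The new word $w'$ has one position for each block.
A factor $[s,e]$ with shift $d$ that is left after trimming becomes the factor
\[
\bigl[\pos[s],\pos[e]\bigr]\quad\text{with shift}\quad d'=\pos[s]-\pos[s-d],
\]
and all other positions of $w'$ are free.
The letters of $w'$ are filled in from left to right.
If $j$ lies in a factor with shift $d'$, then $w'[j]=w'[j-d']$.
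If $j$ is free and block $j$ is a single letter, then $w'[j]$ is this letter.
If $j$ is free and block $j$ is $xy$, then $w'[j]$ is a fresh nonterminal $X$, and we create the rule $X\to xy$.

\subsection*{Example}
Take $w=\la\lb\la\la\lb\la\lb\la\la\lb$ with three free letters, the factor $[4,6]$ with shift $3$, and the factor $[7,10]$ with shift $5$.
The gaps $1,\ldots,9$ get the colours $1,2,3,1,2,1,2,3,1$.
Colour $1$ is selected, and the blocks are $\la\lb\mid\la\mid\la\lb\mid\la\lb\mid\la\mid\la\lb$.
Trimming frees positions $6$ and $7$.
We obtain $w'=X\la XY\la X$ with the rules $X\to\la\lb$ and $Y\to\la\lb$;
its factors are $[3,3]$ with shift $2$ and $[5,6]$ with shift $3$.

\section{Analysis}

The first lemma shows that the selected pairs are disjoint.

\begin{lemma}
\label{lem:colouring}
Line~\ref{line:shift} yields a factorisation with all shifts at least $2$.
The colouring is well defined, and adjacent gaps get different colours.
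\end{lemma}
\begin{proof}
If $[s,e]$ has shift $1$, then $w[s-1]=w[s]=\cdots=w[e]$, so $[s+1,e]$, if nonempty, is a factor with shift $2$.
Once all shifts are at least $2$, lines~\ref{line:copy} and~\ref{line:choose} read only the colours of gaps among $1,\ldots,i-1$,
and line~\ref{line:choose} excludes at most two colours. So the colouring is well defined.

We show $\col[i]\neq\col[i+1]$ by induction on $i$.
If gap $i+1$ is not inner, then line~\ref{line:choose} ensures this.
Otherwise it is an inner gap of a factor with some shift $d$, and $\col[i+1]=\col[i+1-d]$.
If this factor begins at position $i+1$, then gap $i$ is not inner and line~\ref{line:choose} gave it a colour other than $\col[i+1-d]$.
If it begins earlier, then gap $i$ is an inner gap of the same factor, and $\col[i]=\col[i-d]\neq\col[i+1-d]$ by the induction hypothesis.
\end{proof}

The second lemma describes the effect of one phase.

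\begin{lemma}
\label{lem:phase}
Let $w$ have length $n\geq2$ and a factorisation with $m$ factors and $p$ free letters, and let $r$ be the number of rules that \algphase{} creates.
Then \algphase{} runs in $\Ocomp(n)$ time and returns a word $w'$ that derives $w$ and satisfies $|w'|-1\leq\frac23(n-1)$,
together with a factorisation of $w'$ with at most $m$ factors and at most $p+3m-r$ free letters.
\end{lemma}
\begin{proof}
Each step is a scan of the word or of the ordered list of factors, which gives the running time.
At least a third of the $n-1$ coloured gaps are selected, and exactly $|w'|-1$ are not, which gives the length bound.

Consider a factor $[s,e]$ with shift $d$ that does not disappear in trimming.
We claim that, once trimmed, both it and its definition begin and end at unselected gaps.
If position $s$ is not freed, then the gaps $s-1$ and $s-1-d$ are unselected, by the test in line~\ref{line:left}.
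If it is freed, then $s<e$, so gap $s$ was inner and $\col[s]=\col[s-d]$.
One of the gaps $s$ and $s-d$ is adjacent to a selected gap, so by Lemma~\ref{lem:colouring} their common colour is not the selected one.
The right end is symmetric: if position $e$ is freed, then $\col[e-1]=\col[e-1-d]$ and one of these two gaps is adjacent to a selected gap.

So a trimmed factor and its definition are unions of blocks.
They have the same letters and the same colours on the gaps inside, hence they are cut into the same sequence of blocks.
Thus the new shift satisfies $1\leq d'<\pos[s]$, where $s$ now denotes the first position of the trimmed factor,
and for every position $j$ of the new factor the blocks $j$ and $j-d'$ are equal as words.
By induction on $j$, every letter $w'[j]$ derives block $j$, so $w'$ derives $w$.
The new factors are factors of $w'$ by construction, and there are at most $m$ of them.

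Finally, each factor frees at most three letters, one in each of the lines~\ref{line:shift}, \ref{line:left} and~\ref{line:right}.
The at most $p+3m$ letters that are then free are grouped into blocks, exactly $r$ of which have two letters.
These blocks are the free letters of $w'$.
\end{proof}

It remains to add up over the phases.

\begin{theorem}
\algmain{} runs in $\Ocomp(N)$ time and returns an SLP for the input word of size at most
\[
3\ell+3\ell\bigl\lceil\log_{3/2}(N/\ell)\bigr\rceil=\Ocomp\bigl(\ell+\ell\log(N/\ell)\bigr).
\]
Its approximation ratio is $\Ocomp(1+\log(N/g))$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:phase}, the word after $t$ phases derives the input and has length at most $1+(2/3)^tN$.
So the algorithm returns an SLP for the input, and the times of the phases form a geometric series with sum $\Ocomp(N)$.
The initial factorisation also takes $\Ocomp(N)$ time.

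Fix any $k\geq\ell$ and let $t=\lceil\log_{3/2}(N/k)\rceil$.
We start with at most $k$ free letters and never have more than $k$ factors.
By Lemma~\ref{lem:phase}, in each phase the number of free letters plus the number of rules created so far grows by at most $3k$.
Hence the first $t$ phases create at most $k+3kt$ rules.
After them the word has length at most $k+1$.
Every rule shortens the word, so the later phases create at most $k$ rules.
Together with at most $k$ rules for the input letters, the size is at most $3k+3kt$.
Taking $k=\ell$ gives the bound on the size, and taking $k=g$ gives the approximation ratio.
\end{proof}

\end{document}
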